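\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\define}[1]{\textbf{#1}}

\title{Groups on which arbitrarily many species coexist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that first passage percolation on a Cayley graph of an infinite group $G$ has infinitely many Busemann points if $G$ has exponential growth, or if no finite index subgroup of $G$ maps onto $\Z$. On these graphs any finite number of species can coexist in the Richardson model. Two species can coexist on every infinite Cayley graph.
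\end{abstract}

\maketitle

\section{Introduction}

In the Richardson model, $k$ species start from distinct vertices of a graph. A vacant vertex is taken by a species at a rate equal to the number of its neighbors of that species, and it never changes afterwards. We say that $k$ species \define{can coexist} if, for some choice of starting vertices, there is positive probability that each species takes infinitely many vertices. The model is a form of first passage percolation, and coexistence is closely tied to the number of infinite geodesics in the corresponding random metric, see \cite{Ahlberg, ADH}.

Most of what is known concerns $\Z^d$, where the geodesics are expected to be infinite in number, see \cite{Newman, DH}. H\"aggstr\"om \& Pemantle \cite{HP} proved that two species can coexist on $\Z^2$. This was extended to $\Z^d$ by Garet \& Marchand \cite{GM} and by Hoffman \cite{Hoffman05}. Hoffman \cite{Hoffman08} then showed that four species can coexist on $\Z^2$, and that any number can if the limit shape is not a polygon. For the square lattice this last condition follows from a recent preprint of OpenAI \cite{OpenAI}. Away from $\Z^d$ there are coexistence results for hyperbolic graphs, see \cite{CS} and references therein. It is natural to expect that the only obstruction is linear growth.

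\begin{conj} \label{conj:main}
Let $G$ be an infinite finitely generated group that is not virtually $\Z$. Then, on any Cayley graph of $G$, any finite number of species can coexist.
\end{conj}

The arguments used on $\Z^d$ rely on the limit shape, or on the ergodic theorem along a direction of linear escape. A shape theorem is available for groups of polynomial growth \cite{BT}. A general group has no limit shape, and it may have no element of infinite order.

Our main result, Theorem \ref{thm:main}, proves Conjecture \ref{conj:main} for all groups of exponential growth, and for all groups with no \emph{virtual character}, i.e.\ no homomorphism from a finite index subgroup onto $\Z$. The second class contains all infinite finitely generated torsion groups, such as the first Grigorchuk group, and all infinite finitely generated simple groups. We do not prove the conjecture in full. In particular we do not prove it for $\Z^d$, and the remaining groups are described after the theorem.

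We count the Busemann points of the random metric. For the word metric the corresponding count is understood. Linear growth implies that there are finitely many Busemann points \cite{TY}. Ron-George \& Yadin \cite{RY} proved the converse when finiteness holds in all Cayley graphs of the group, and Bodart, Ron-George \& Yadin \cite{BRY} proved it for a single Cayley graph. A basic observation in this subject, see \cite{Karlsson, RY}, is that a horofunction with a finite orbit restricts to a homomorphism on a finite index subgroup. In first passage percolation the group moves the metric, so a finite boundary does not provide a finite orbit. We recover one in amenable groups by showing that the harmonic part of a stationary Busemann point is independent of the edge weights. Exponential growth is treated by a separate second moment argument.

\subsection{Definitions and statement of results}

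Let $G$ be an infinite group with a finite symmetric generating set $S$, where $1 \notin S$. The Cayley graph has edges $\{x,xs\}$ for $x \in G$ and $s \in S$, and $|x|$ denotes word length. Let $\omega = (\omega_e)_e$ be i.i.d.\ edge weights satisfying
\begin{equation} \label{eqn:weights}
\PP[\omega_e>0]=1 \qquad \text{and} \qquad \E[\omega_e^2] < \infty .
\end{equation}
The weight of a path is the sum of the weights of its edges. The \define{passage time} $T(x,y)$ is the infimum of the weights of paths from $x$ to $y$, and $T(A,y) = \min_{a \in A} T(a,y)$ for a finite set $A$. We write
$$ B(x,t) = \{ y : T(x,y) \leq t \} , \qquad v(t) = \E |B(1,t)| , \qquad m(x) = \E\, T(1,x) . $$
The \define{time constant} of $x \in G$ is $\mu(x) = \lim_n m(x^n)/n$.

When the weights are exponential of mean $1$, the sets
$$ \{ z \ : \ T(x_j,z) < T(x_i,z) \text{ for all } i \neq j \} , \qquad 1 \leq j \leq k , $$
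have the joint law of the final territories in the Richardson model started from $x_1, \ldots, x_k$, see \cite{HP}.

For $z \in G$ let $b_z(x) = T(x,z) - T(1,z)$. A \define{horofunction} is a pointwise limit of functions $b_{z_n}$ with $|z_n| \to \infty$. A \define{geodesic} is a path whose weight is the passage time between its endpoints, and a \define{ray} is an infinite path $(\gamma_n)_{n \geq 0}$ whose finite subpaths are geodesics. The limit $\gamma_\infty = \lim_n b_{\gamma_n}$ along a ray is a \define{Busemann point}. The number of Busemann points is almost surely equal to a constant, which we denote by $\kappa \in \{1,2,\ldots,\infty\}$ (see Proposition \ref{prop:pair}).

Rays with different Busemann points have only finitely many common vertices. So if $\kappa = \infty$ then almost surely there are infinitely many disjoint rays. For the same reason $\kappa < \infty$ when $G$ is virtually $\Z$, since then the spheres have bounded size.

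The \define{virtual first Betti number} $b(G)$ is the supremum of all $d \geq 0$ such that a finite index subgroup of $G$ maps onto $\Z^d$.

\begin{theorem} \label{thm:main}
Let $G$ be an infinite finitely generated group. Consider any Cayley graph of $G$, with weights satisfying \eqref{eqn:weights}. Then $\kappa = \infty$ in each of the following cases.
\begin{enumerate}
\item $G$ has exponential growth.
\item Some finite index subgroup of $G$ has an infinite quotient with no virtual character.
\end{enumerate}
In all cases, $\kappa \geq \max \{ 2 , 2 b(G) \}$.

Moreover, in the Richardson model any finite number of species can coexist if $(1)$ or $(2)$ holds. In all cases $k$ species can coexist for every finite $k \leq \max\{2,2b(G)\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\kappa < \infty$. By Lemma \ref{lem:exponential}, condition $(1)$ fails. So $G$ has subexponential growth, and is therefore amenable.

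Lemma \ref{lem:amenable} now shows that $(2)$ fails and that $\kappa \geq 2b(G)$. Since $G$ is an infinite quotient of itself, the failure of $(2)$ gives $b(G) \geq 1$.

The assertions about the Richardson model follow by Lemma \ref{lem:coexistence}.
\end{proof}

A just infinite group with a virtual character is virtually Abelian. Hence $(2)$ holds for every group that maps onto a just infinite group which is not virtually Abelian.

By Gromov's theorem on polynomial growth, two kinds of groups are left in Conjecture \ref{conj:main}. The first are the virtually nilpotent groups that are not virtually $\Z$. These have $b(G) \geq 2$, so Theorem \ref{thm:main} provides four species, and Lemma \ref{lem:amenable} reduces the conjecture to showing that the time constant is not a polyhedral norm. The second are groups of intermediate growth with $1 \leq b(G) < \infty$ for which $(2)$ fails. For those with $b(G)=1$ we cannot answer even the following.

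\begin{ques}
Can three species coexist on every infinite Cayley graph of superlinear growth?
\end{ques}

\section{The Random Boundary}

We begin with standard estimates, which come from counting paths.

\begin{proposition} \label{prop:basic}
There exist $\lambda, c>0$ such that
$$ v(t) \leq 2 e^{\lambda t} \qquad \text{and} \qquad m(x) \geq c(|x|-1) $$
for all $t \geq 0$ and $x \in G$. Almost surely, for all $x$ and $t$, only finitely many simple paths from $x$ have weight at most $t$.
\end{proposition}

\begin{proof}
Choose $\lambda$ so that $|S| \cdot \E e^{-\lambda \omega_e} \leq \frac12$. The sum of $e^{-\lambda \cdot \mathrm{weight}}$ over the simple paths with $n$ edges from a given vertex has expectation at most $2^{-n}$. Summing over $n$ gives the last assertion and the bound on $v(t)$. Summing over $n \geq |x|$ gives $\E e^{-\lambda T(1,x)} \leq 2^{1-|x|}$, and the bound on $m(x)$ follows from Jensen's inequality.
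\end{proof}

From now on we restrict to the invariant event, of full probability, on which all weights are positive and the last assertion of Proposition \ref{prop:basic} holds. On this event the balls $B(x,t)$ are finite, any two vertices are joined by a geodesic, and geodesics are simple. Since $|b_z(x)| \leq T(1,x)$, every sequence $(b_{z_n})_n$ has a convergent subsequence.

If $\gamma$ is a ray, then $T(x,\gamma_n) - T(\gamma_0,\gamma_n)$ is non-increasing in $n$ and is at least $-T(x,\gamma_0)$. So $\gamma_\infty$ exists. Since $\gamma_\infty(\gamma_0) - \gamma_\infty(\gamma_n) = T(\gamma_0,\gamma_n)$, we also get that for every $x \in G$,
\begin{equation} \label{eqn:ray}
T(x,\gamma_n) - \big( \gamma_\infty(x) - \gamma_\infty(\gamma_n) \big) \to 0 \qquad \text{as } n \to \infty .
\end{equation}

\begin{proposition} \label{prop:domination}
Let $h$ be a horofunction and let $y \in G$. Then, there exists a Busemann point $f$ such that
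$$ h(x) - h(y) \leq f(x) - f(y) \qquad \text{for all } x \in G . $$
\end{proposition}

\begin{proof}
Let $h = \lim b_{z_n}$, and choose a geodesic from $y$ to each $z_n$. The graph is locally finite, so a subsequence of these geodesics converges to a ray $\gamma$ from $y$. For every $k$ we then have $h(\gamma_k) = h(y) - T(y,\gamma_k)$. Hence
$$ h(x) - h(y) \leq T(x,\gamma_k) + h(\gamma_k) - h(y) = T(x,\gamma_k) - T(y,\gamma_k) , $$
and the right-hand side tends to $\gamma_\infty(x) - \gamma_\infty(y)$.
\end{proof}

The group acts on weights by $(g\omega)_{ge} = \omega_e$. It acts on functions $h:G \to \R$ with $h(1)=0$ by $g.h(x) = h(g^{-1}x) - h(g^{-1})$. If $\p_b(\omega)$ denotes the set of Busemann points for the weights $\omega$, then $\p_b(g \omega) = g.\p_b(\omega)$.

\begin{proposition} \label{prop:pair}
The number of elements of $\p_b(\omega)$ is almost surely a constant $\kappa \in \{1,2,\ldots,\infty\}$.

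If $\kappa<\infty$, then there is a measurable enumeration $\p_b(\omega) = \{f_1, \ldots, f_\kappa\}$. If $f$ is chosen uniformly from this set, then the law of $(\omega,f)$ is $G$-invariant.
\end{proposition}

\begin{proof}
The set $\p_b(\omega)$ is non-empty by Proposition \ref{prop:domination}. Consider the tuples $(\omega,\gamma^1, \ldots, \gamma^k)$ in which the $\gamma^i$ are rays for $\omega$ with distinct Busemann points. They form a Borel set. Its projection $\{ |\p_b(\omega)| \geq k \}$ is analytic, and so it is measurable for the completion of $\PP$. It is also invariant, and the action of the infinite group $G$ on the weights is mixing, so it has probability $0$ or $1$.

The enumeration is provided by the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kechris}. The invariance follows from $\p_b(g \omega) = g.\p_b(\omega)$.
\end{proof}

\section{Groups of Exponential Growth}

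This section is devoted to the following lemma.

\begin{lemma} \label{lem:exponential}
If $G$ has exponential growth then $\kappa = \infty$.
\end{lemma}

We will see that when $\kappa<\infty$ a ball of radius $n$ is covered, up to a bounded set, by $\kappa$ balls of radius $n-s$, however large the constant $s$ is. A second moment estimate shows that these smaller balls are too small.

For an integer $s \geq 1$, let $A_s$ be the set of vertices outside $B(1,s)$ that have a neighbor in $B(1,s)$. For $a \in A_s$, let $B_s^*(a,t)$ be the set of vertices joined to $a$ by a path of weight at most $t$ that avoids $B(1,s)$.

\begin{lemma} \label{lem:cover}
Assume that $\kappa<\infty$, and fix $s \geq 1$. Then, there is an almost surely finite random variable $K_s$ such that for all $n \geq s$,
$$ |B(1,n)| \leq K_s + \kappa \cdot \max_{a \in A_s} |B_s^*(a,n-s)| . $$
\end{lemma}

\begin{proof}
Write $A=A_s$, which is finite and non-empty. For each Busemann point $f_i$ choose $a_i \in A$ minimizing $f_i$ on $A$. Let $\eps>0$ be smaller than the weight of every edge incident to $A$, and smaller than $T(1,a)-s$ for every $a \in A$.

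We claim that all but finitely many $z \in G$ satisfy
\begin{equation} \label{eqn:near}
T(a_i,z) \leq T(A,z) + \eps \qquad \text{for some } i .
\end{equation}
Otherwise, there are $y \in A$ and infinitely many $z$ with $T(a_i,z) > T(y,z)+\eps$ for all $i$. Passing to a limit, we obtain a horofunction $h$ with $h(a_i) - h(y) \geq \eps$ for all $i$. But Proposition \ref{prop:domination} provides $i$ such that $h(a_i) - h(y) \leq f_i(a_i) - f_i(y) \leq 0$. This proves the claim.

Let $z \in B(1,n) \setminus B(1,s)$ satisfy \eqref{eqn:near}. By the choice of $\eps$, a geodesic from $a_i$ to $z$ contains no other vertex of $A$. It therefore avoids $B(1,s)$, because a path leaving $B(1,s)$ must pass through $A$. A geodesic from $1$ to $z$ does pass through $A$, so
$$ n \geq T(1,z) \geq s + \eps + T(A,z) \geq s + T(a_i,z) . $$
Thus $z \in B_s^*(a_i,n-s)$. We take $K_s$ to be $|B(1,s)|$ plus the number of vertices for which \eqref{eqn:near} fails.
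\end{proof}

The next lemma is a tree-graph bound in the manner of Aizenman \& Newman \cite{AN}. It uses the van den Berg--Kesten inequality \cite{BK} in the following form. The probability that there exist edge-disjoint paths from $x_i$ to $y_i$ of weight at most $t_i$, for $i=1,2,3$, is at most $\prod_i \PP[T(x_i,y_i) \leq t_i]$. (On a finite graph, with weights taking finitely many values, this is a case of Reimer's theorem \cite{Reimer}. The general case follows by approximating the weights from below and then exhausting the graph.)

\begin{lemma} \label{lem:second moment}
For every integer $t \geq 0$,
$$ \E \big[ |B(1,t)|^2 \big] \leq \sum_{j=0}^t v(j+1) \, v(t-j)^2 . $$
\end{lemma}

\begin{proof}
Let $y,z \in B(1,t)$, and let $P$ and $Q$ be geodesics from $1$ to $y$ and to $z$. Let $x$ be the last vertex of $Q$ that lies on $P$, and let $j = \lfloor T(1,x) \rfloor$. The part of $P$ before $x$, the part of $P$ after $x$, and the part of $Q$ after $x$ are edge-disjoint. Their weights are at most $j+1$, $t-j$ and $t-j$. Thus $\PP[y,z \in B(1,t)]$ is at most
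$$ \sum_{j=0}^t \sum_{x \in G} \PP[T(1,x) \leq j+1] \cdot \PP[T(x,y) \leq t-j] \cdot \PP[T(x,z) \leq t-j] . $$
Summing over $y$ and $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exponential}]
Let $\delta = \limsup_n \frac1n \log v(n)$, which is finite by Proposition \ref{prop:basic}. By Markov's inequality, $\PP[T(1,x) \leq n] \geq \frac12$ whenever $|x| \leq n/(2\E \omega_e)$. So exponential growth gives $\delta>0$.

Set $\alpha = \frac34 \delta$ and $\beta = \frac54 \delta$, so that $\beta < 2 \alpha$. There is $C$ such that $v(j) \leq C e^{\beta j}$ for all integers $j \geq 0$. The sequence $v(n) e^{-\alpha n}$ is unbounded, so there is an infinite set $\mathcal{R}$ of integers $n$ such that
$$ v(n-j) \leq e^{-\alpha j} v(n) \qquad \text{for all integers } 0 \leq j \leq n . $$
By Lemma \ref{lem:second moment}, for $n \in \mathcal{R}$ and integers $0 \leq s \leq n$,
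\begin{equation} \label{eqn:L2}
\E \big[ |B(1,n-s)|^2 \big] \leq \sum_{j \geq 0} C e^{\beta(j+1)} e^{-2\alpha(s+j)} v(n)^2 = C_1 e^{-2\alpha s} v(n)^2 ,
\end{equation}
where $C_1$ does not depend on $n$ or $s$. Taking $s=0$, the Paley--Zygmund inequality gives
\begin{equation} \label{eqn:PZ}
\PP \big[ |B(1,n)| \geq \tfrac12 v(n) \big] \geq \frac{1}{4C_1} \qquad \text{for all } n \in \mathcal{R} .
\end{equation}

Assume that $\kappa<\infty$, and fix $s \geq 1$. For a finite set $W$, the event $\{B(1,s)=W\}$ depends only on the edges with an endpoint in $W$. Conditioned on this event, each $|B_s^*(a,n-s)|$ is a function of the other edges, and so it is stochastically dominated by the unconditioned $|B(1,n-s)|$. Also, $\E|A_s| \leq |S| v(s)$. A union bound and \eqref{eqn:L2} give, for $s \leq n \in \mathcal{R}$,
$$ \PP \Big[ \max_{a \in A_s} |B_s^*(a,n-s)| \geq \frac{v(n)}{4\kappa} \Big] \leq |S| v(s) \cdot 16 \kappa^2 C_1 e^{-2\alpha s} \leq C_2 e^{(\beta-2\alpha)s} , $$
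where $C_2$ does not depend on $n$ or $s$. Combining this with Lemma \ref{lem:cover} and \eqref{eqn:PZ},
$$ \frac{1}{4C_1} \leq \PP \big[ K_s \geq \tfrac14 v(n) \big] + C_2 e^{(\beta-2\alpha)s} . $$
Letting $n \to \infty$ in $\mathcal{R}$, and then $s \to \infty$, we arrive at a contradiction.
\end{proof}

\section{Amenable Groups}

In this section we find the algebraic consequences of a finite boundary.

\begin{lemma} \label{lem:amenable}
Assume that $G$ is amenable and that $\kappa<\infty$. Then, $G$ has a finite index subgroup $H$ with the following properties.
\begin{enumerate}
\item Let $L \leq H$ have finite index, and let $p:L \to \Z^d$ be its maximal free Abelian quotient. If $d \geq 1$, then $\mu(x) = \|p(x)\|$ for all $x \in L$, where $\|\cdot\|$ is a norm on $\R^d$ whose unit ball is a polytope with at most $\kappa$ facets.
\item $\kappa \geq 2 b(G)$.
\item Every infinite quotient of a finite index subgroup of $G$ has a virtual character.
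\end{enumerate}
\end{lemma}

We prove this after three preliminary lemmas. A function $u:G \to \R$ is \define{harmonic} if $\sum_{s \in S} (u(xs)-u(x)) = 0$ for all $x \in G$.

The first lemma is in the spirit of the disjointness of zero entropy actions from Bernoulli actions, for which see \cite{GTW}. We give a direct proof.

\begin{lemma} \label{lem:independent}
Assume that $G$ is amenable. Let $u$ be a random harmonic function with $u(1)=0$ and $\E[u(x)^2]<\infty$ for all $x$. Suppose that the joint law of $(\omega,u)$ is $G$-invariant.

Then, $u$ and $\omega$ are independent.
\end{lemma}

\begin{proof}
Let $\phi$ be a measurable function of finitely many weights, with $|\phi| \leq 1$ and $\E \phi = 0$. Let $K \subset G$ be a finite set containing $1$. Let $\Psi : \R^K \to [-1,1]$ be $1$-Lipschitz for the Euclidean norm. It suffices to show that for all such choices
$$ I := \E \big[ \phi(\omega) \, \Psi \big( (u(y))_{y \in K} \big) \big] = 0 . $$

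Let $F \subset G$ be finite. For $x \in F$ set $V_x = (u(xy)-u(x))_{y \in K}$, and let $V = (V_x)_{x \in F} \in \R^{F \times K}$. By invariance,
\begin{equation} \label{eqn:average}
I = \E \Big[ \frac{1}{|F|} \sum_{x \in F} \phi(x^{-1}\omega) \Psi(V_x) \Big] .
\end{equation}
By the maximum principle, the values of a harmonic function on $FK$ are determined linearly by its values on $FKS \setminus FK$. So $V$ lies in a deterministic linear subspace of dimension $D \leq |FKS \setminus F|$. We let $F$ run along a F{\o}lner sequence, so that $|F| \to \infty$ and $D = o(|F|)$.

Fix $0<\eps<1$, and let $M \geq 1$ satisfy $M^2 \geq \sum_{y \in K} \E[u(y)^2]$. Then $\E \|V\|_2^2 \leq M^2 |F|$, so $\|V\|_2 \leq \eps^{-1} M \sqrt{|F|}$ with probability at least $1-\eps$. The ball of this radius in our subspace has an $\eps \sqrt{|F|}$-net $\mathcal{N}$ with
$$ |\mathcal{N}| \leq (1+2M\eps^{-2})^D = e^{o(|F|)} . $$
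If $a \in \mathcal{N}$ and $\|V-a\|_2 \leq \eps \sqrt{|F|}$, then by Cauchy--Schwarz,
$$ \frac{1}{|F|} \sum_{x \in F} |\Psi(V_x) - \Psi(a_x)| \leq \eps . $$

The set of edges on which $\phi(x^{-1}\omega)$ depends meets the corresponding set of only boundedly many other $x' \in G$. Hence $F$ can be split into $q$ classes, with $q$ depending only on $\phi$, so that the variables $\phi(x^{-1}\omega)$ in each class are independent. Applying Hoeffding's inequality to each class,
$$ \PP \Big[ \max_{a \in \mathcal{N}} \Big| \sum_{x \in F} \phi(x^{-1}\omega) \Psi(a_x) \Big| > \eps |F| \Big] \leq |\mathcal{N}| \cdot 2q \exp \Big( - \frac{\eps^2 |F|}{2q^2} \Big) \to 0 . $$
So, outside an event of probability at most $\eps + o(1)$, the average in \eqref{eqn:average} has absolute value at most $2\eps$. Its absolute value is always at most $1$. Thus $|I| \leq 3 \eps$, and $\eps$ was arbitrary.
\end{proof}

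The next lemma uses the classical decomposition of a Hilbert space cocycle into a harmonic cocycle and a limit of coboundaries, see e.g.\ \cite{Ozawa}.

\begin{lemma} \label{lem:finite orbit}
Assume that $G$ is amenable and that $\kappa<\infty$.

Then, there exist a deterministic $G$-invariant set $\U$ of at most $\kappa$ functions on $G$, and random functions $u_i \in \U$ and $w_i$, such that $f_i = u_i + w_i$ for $1 \leq i \leq \kappa$, and
$$ R(r) := \max_{|x| \leq r} \ \sum_{i=1}^\kappa \E |w_i(x)| = o(r) \qquad \text{as } r \to \infty . $$
Every element of $\U$ is equal to some $u_i$ with positive probability.
\end{lemma}

\begin{proof}
Let $X$ be the probability space of pairs $\xi = (\omega,f)$ from Proposition \ref{prop:pair}. Define a representation of $G$ on the real Hilbert space $L^2(X)$ by $\pi_x \phi (\xi) = \phi(x^{-1}\xi)$. Let $\mathcal{Z}$ be the space of cocycles, i.e.\ maps $c : G \to L^2(X)$ such that $c(xy) = c(x) + \pi_x c(y)$. Equivalently, a cocycle is a square integrable random function $c_\xi : G \to \R$ with $c_\xi(1)=0$ and $c_{g\xi} = g.c_\xi$. Set $\|c\|^2 = \sum_{s \in S} \E[c(s)^2]$. Since $\|c(x)\|_{L^2} \leq |x| \cdot \|c\|$, this norm makes $\mathcal{Z}$ a Hilbert space.

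By \eqref{eqn:weights} we have $f \in \mathcal{Z}$. For $\phi \in L^2(X)$ the coboundary $\nabla \phi(x) = \pi_x \phi - \phi$ is also in $\mathcal{Z}$. Write $f = u+w$, where $w$ is in the closure of the coboundaries and $u$ is orthogonal to them.

For any $\phi \in L^2(X)$,
$$ \|w(x)\|_{L^2} \leq |x| \cdot \|w - \nabla \phi\| + 2 \|\phi\|_{L^2} . $$
Hence $\max_{|x| \leq r} \|w(x)\|_{L^2} = o(r)$. Next, since $\pi_{s^{-1}} u(s) = - u(s^{-1})$ and $S$ is symmetric,
$$ 0 = \langle u , \nabla \phi \rangle = \sum_{s \in S} \E \big[ ( \pi_{s^{-1}} u(s) - u(s) ) \phi \big] = -2 \, \E \Big[ \phi \sum_{s \in S} u(s) \Big] . $$
So $\sum_s u(s) = 0$ almost surely. Applying $\pi_x$, we see that $u$ is almost surely harmonic.

Let $u_i$ and $w_i$ be the values of $u$ and $w$ at $\xi = (\omega,f_i)$. Then $\sum_i \E|w_i(x)| = \kappa \, \E|w(x)|$, which gives $R(r) = o(r)$. The conditional law of $u$ given $\omega$ is $\frac1\kappa \sum_i \delta_{u_i}$. By Lemma \ref{lem:independent}, this conditional law is almost surely the law of $u$. So the law of $u$ consists of at most $\kappa$ atoms. Since this law is $G$-invariant, so is the set $\U$ of its atoms.
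\end{proof}

With $\U$ as in Lemma \ref{lem:finite orbit}, define
$$ N(x) = \max \big( \{0\} \cup \{ -u(x) \ : \ u \in \U \} \big) . $$

\begin{lemma} \label{lem:chain}
Assume that $G$ is amenable and that $\kappa<\infty$.

Then, for every $r$ there exists $C_r$ such that for all $n$ and all $x_1, \ldots, x_n \in G$ of word length at most $r$,
$$ m(x_1 \cdots x_n) \leq \sum_{j=1}^n N(x_j) + n \big( R(r)+1 \big) + C_r . $$
\end{lemma}

\begin{proof}
Let $|x| \leq r$, and let $(z_k)_k$ be a deterministic sequence with $|z_k| \to \infty$. For almost every $\omega$, the upper limit of $T(1,z_k) - T(x,z_k)$ is equal to $h(1)-h(x)$ for some horofunction $h$. By Proposition \ref{prop:domination}, it is at most
$$ \max_i \big( f_i(1) - f_i(x) \big) \leq N(x) + \sum_{i=1}^\kappa |w_i(x)| . $$
The differences $T(1,z_k) - T(x,z_k)$ are bounded by the integrable variable $T(1,x)$. So by Fatou's lemma,
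$$ \limsup_{k \to \infty} \big( m(z_k) - m(x^{-1}z_k) \big) \leq N(x) + R(r) . $$
There are finitely many $x$ with $|x| \leq r$, so there exists $\rho$ such that
\begin{equation} \label{eqn:step}
m(z) - m(x^{-1}z) \leq N(x) + R(r) + 1 \qquad \text{whenever } |x| \leq r \text{ and } |z| > \rho .
\end{equation}

Now set $y_j = x_j \cdots x_n$ and $y_{n+1}=1$, so that $y_{j+1} = x_j^{-1} y_j$. Let $\ell$ be the first index with $|y_\ell| \leq \rho$. Summing \eqref{eqn:step} over $j<\ell$,
$$ m(y_1) \leq \sum_{j<\ell} \big( N(x_j) + R(r) + 1 \big) + m(y_\ell) . $$
As $N \geq 0$, the lemma holds with $C_r = \max_{|y| \leq \rho} m(y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amenable}]
Let $H$ be the kernel of the action of $G$ on the finite set $\U$, so that $[G:H]<\infty$. As for horofunctions with a finite orbit \cite{RY}, the identity $x^{-1}.u=u$ reads $u(xy) = u(x)+u(y)$. So every $u \in \U$ restricts to a homomorphism $H \to \R$.

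We claim that
\begin{equation} \label{eqn:time constant}
\mu(x) = N(x) = \max_{u \in \U} |u(x)| \qquad \text{for all } x \in H .
\end{equation}
This is clear if $x$ has finite order, so assume that it does not. Apply Lemma \ref{lem:chain} with $x_1 = \cdots = x_n = x^k$, divide by $n$, and let $n \to \infty$. We get $k\mu(x) \leq kN(x) + R(k|x|)+1$ for all $k$, and hence $\mu(x) \leq N(x) \leq \max_{u} |u(x)|$.

For the other direction, fix $u \in \U$. On an event of positive probability $u$ is one of the $u_i$, and on this event
$$ |u(x)| = \frac{|u(x^n)|}{n} \leq \frac{T(1,x^n)}{n} + \frac1n \sum_{i=1}^\kappa |w_i(x^n)| \qquad \text{for all } n . $$
Translation by $x$ is ergodic, so by Kingman's subadditive ergodic theorem the first term on the right tends to $\mu(x)$ almost surely. The second has expectation at most $R(n|x|)/n$, which tends to $0$. Thus $|u(x)| \leq \mu(x)$, proving \eqref{eqn:time constant}.

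Let $L \leq H$ have finite index, and let $p:L \to \Z^d$ be its maximal free Abelian quotient. For each $u \in \U$ there is a linear functional $\bar u$ on $\R^d$ with $u|_L = \bar u \circ p$. Recall that $L$ is finitely generated, and that its word length is comparable to that of $G$. Below, $c,C>0$ denote constants that may change from line to line, and that do not depend on $n$ or $r$.

$(1)$. We have $\|p(x)\|_2 \leq C|x|$ for $x \in L$. So Proposition \ref{prop:basic} gives $\mu(x) \geq c \|p(x)\|_2$. Define $\|a\| = \max_{u \in \U} |\bar u(a)|$ for $a \in \R^d$. By \eqref{eqn:time constant}, $\mu(x) = \|p(x)\|$, and
$$ \|a\| = \max_{u \in \U} \big( - \bar u(a) \big) \geq c \|a\|_2 $$
for all $a \in \Z^d$. By homogeneity and continuity this holds for all $a \in \R^d$. Thus $\|\cdot\|$ is a norm, and its unit ball is an intersection of $|\U| \leq \kappa$ half-spaces.

$(2)$. The facets of this unit ball come in opposite pairs, and their normals span $\R^d$. So $\kappa \geq 2d$. If a finite index subgroup of $G$ maps onto $\Z^{d'}$, then its intersection $L$ with $H$ has $d \geq d'$. Hence $\kappa \geq 2b(G)$.

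$(3)$. Suppose that a finite index subgroup $L \leq G$ has an infinite quotient $q:L \to Q$ with no virtual character. Replacing $L$ by $L \cap H$ and $Q$ by $q(L \cap H)$, we may assume that $L \leq H$. Let $|\cdot|_Q$ be a word length on $Q$.

The Abelian group $\Z^d / p(\ker q)$ is a quotient of $Q$, so it is finite. Choose $g_1, \ldots, g_d \in \ker q$ whose images under $p$ generate a finite index subgroup of $\Z^d$. Any $1 \neq y \in Q$ has a lift to $L$ of length at most $C|y|_Q$. Multiplying this lift by a suitable $g_1^{k_1} \cdots g_d^{k_d}$ with $|k_i| \leq C|y|_Q$, we obtain a lift $x$ of $y$ with $|x| \leq C|y|_Q$ and $\|p(x)\|_2 \leq C$. In particular $N(x) \leq C$.

Since $Q$ is infinite, for all $n,r \geq 1$ there is $y \in Q$ with $|y|_Q = nr$. Write $y = y_1 \cdots y_n$ with $|y_j|_Q=r$, and let $x_j$ be a lift of $y_j$ as above. The product $x_1 \cdots x_n$ is a lift of $y$, so its word length is at least $cnr$. By Proposition \ref{prop:basic} and Lemma \ref{lem:chain}, letting $n \to \infty$ with $r$ fixed,
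$$ cr \leq \limsup_{n \to \infty} \frac{m(x_1 \cdots x_n)}{n} \leq C + R(Cr) + 1 . $$
This contradicts $R(r)=o(r)$.
\end{proof}

\section{Coexistence}

It remains to pass from Busemann points to competing species. Such a passage is due to Hoffman \cite{Hoffman05, Hoffman08} on lattices, and Ahlberg \cite{Ahlberg} relates coexistence to the number of geodesics in the plane. The following version makes no use of the geometry of the graph.

\begin{lemma} \label{lem:coexistence}
Assume that the weights are exponential of mean $1$, and let $k \leq \kappa$ be finite. Then, $k$ species can coexist.
\end{lemma}

\begin{proof}
We first obtain coexistence when the species may start at different times.

For almost every $\omega$ there are rays $\gamma^1, \ldots, \gamma^k$ with distinct Busemann points. Choose a finite set $P \subset G$ on which none of the differences $\gamma^j_\infty - \gamma^i_\infty$, $i \neq j$, is constant. Let $g_i$ be $\gamma^i_\infty$ minus its average over $P$. Then, for $i \neq j$, the function $g_j-g_i$ is positive at some $x \in P$. Since $g_j(x) - g_j(\gamma^i_n) \leq T(x,\gamma^i_n)$, it follows from \eqref{eqn:ray} that
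$$ \liminf_{n \to \infty} \ (g_j-g_i)(\gamma^i_n) \geq (g_j-g_i)(x) > 0 . $$
So there are vertices $y_i$ such that $g_j(y_i) > g_i(y_i)$ for all $j \neq i$. Set $s_i = -g_i(y_i)$. For $i \neq j$,
$$ \lim_{n \to \infty} \big( T(y_i,\gamma^j_n) - T(y_j,\gamma^j_n) \big) = g_j(y_i) - g_j(y_j) > s_j - s_i . $$
These inequalities are strict, so we may perturb the $s_i$ to be rational. Subtracting a common integer, we may take them to be negative. There are only countably many such choices of $(y_i,s_i)_i$. Hence there is a deterministic choice for which, with positive probability, all the disjoint sets
$$ W_j = \{ z \ : \ s_j + T(y_j,z) < s_i + T(y_i,z) \text{ for all } i \neq j \} $$
are infinite. Call this event $\mathcal{E}$.

We now remove the head starts. Let $\tau(z) = \min_i (s_i + T(y_i,z))$. The set $\{\tau \leq 0\}$ is finite and contains all the $y_i$. So there is a deterministic finite set $A$ such that the event $\mathcal{A}$ on which $\{\tau \leq 0\} = A$ satisfies $\PP[\mathcal{E} \cap \mathcal{A}]>0$.

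Define $\tau_A$ on $A$ in the same way as $\tau$, using only paths inside $A$. The event $\mathcal{A}$ occurs if and only if $\tau_A \leq 0$ on $A$, and $\omega_e > -\tau_A(a)$ for every edge $e=\{a,z\}$ with $a \in A$ and $z \notin A$. In that case $\tau = \tau_A$ on $A$. For each such edge set $\omega'_e = \omega_e + \tau_A(a)$. Set $\omega'_e = \omega_e$ on edges disjoint from $A$, and give the edges inside $A$ new independent exponential weights. By the memoryless property, conditioned on $\mathcal{A}$ the weights $\omega'$ are i.i.d.\ exponential of mean $1$. Let $T'$ denote their passage time.

Work on the event $\mathcal{A}$, and let $z \notin A$. Decomposing paths at their last visit to $A$, we see that $\tau(z) = T'(A,z)$. Almost surely there is a unique $a(z) \in A$ with $T'(a(z),z) = T'(A,z)$. It satisfies $\tau(z) = \tau(a(z)) + T(a(z),z)$. So any index attaining the minimum in $\tau(a(z))$ also attains the minimum in $\tau(z)$. Thus $z \in W_j$ implies $a(z) \in W_j$.

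On $\mathcal{E} \cap \mathcal{A}$ there are therefore distinct vertices $x_j \in A \cap W_j$, $1 \leq j \leq k$, such that $a(z) = x_j$ for infinitely many $z$. Each of these $z$ has $T'(x_j,z) < T'(x_i,z)$ for all $i \neq j$. Since $A$ is finite, some deterministic tuple $(x_1, \ldots, x_k)$ has this property with positive probability given $\mathcal{A}$. So the Richardson model started from these vertices has coexistence with positive probability.
\end{proof}

\end{document}
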